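\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Negative second Chern class]
      {Calabi--Yau threefolds with negative second Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Yau and Miyaoka, the second Chern class of a complex
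Calabi--Yau threefold is nonnegative on ample divisors. We show that this
fails in characteristic two. The counterexamples are smooth, projective and
simply connected. They are fibered in nonnormal surfaces with trivial
dualizing sheaf and Euler characteristic $\chi=-1$, which are relatives of the
selfproduct of the cuspidal rational curve. We also construct, in every
positive characteristic, smooth projective varieties with trivial canonical
class whose second Chern class is negative for all polarizations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $n\geq 2$ over the complex
numbers whose canonical class is trivial. Then
\begin{equation}
\label{miyaoka}
c_2(X)\cdot H^{n-2}\geq 0
\end{equation}
for every ample divisor $H$, and equality forces $X$ to be an \'etale quotient
of an abelian variety. This follows from Yau's solution of the Calabi
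conjecture \cite{Yau}. Miyaoka \cite{Miyaoka} gave an algebraic proof of the
inequality, for all minimal varieties. The inequality matters most for
\emph{Calabi--Yau threefolds}, that is, smooth projective threefolds with
$\omega_X\simeq\O_X$ and $H^1(X,\O_X)=H^2(X,\O_X)=0$. Here Riemann--Roch reads
$$
\chi(\O_X(H))=\tfrac16H^3+\tfrac1{12}\,c_2(X)\cdot H,
$$
and the sign of the linear term is a basic tool for producing sections and
fibrations. In Oguiso's classification of fibrations \cite{Oguiso}, for example,
those over a curve have K3 surfaces or abelian surfaces as general fibers $F$,
according to whether $c_2(X)\cdot F$ is $24$ or $0$.

In characteristic $p>0$, Langer showed that a smooth projective threefold with
trivial canonical class that is not uniruled has strongly semistable tangent
bundle \cite{Langer2015}. It then satisfies (\ref{miyaoka}), by his version of
Bogomolov's inequality \cite{Langer2004}. By work of Patakfalvi and Zdanowicz
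\cite{PZ}, this covers the ordinary case. The inequality also holds whenever the
polarized variety lifts to characteristic zero with trivial canonical class.
However, Hirokado \cite{Hirokado} and Schr\"oer \cite{Schroeer2004} found
unirational Calabi--Yau threefolds that do not lift, and further nonliftable
examples continue to appear \cite{BCCO}. This leaves open whether
(\ref{miyaoka}) is a general property of Calabi--Yau threefolds. Our main result
is that it is not:

\begin{theoremi}
\label{intro main}
In characteristic two, there is a simply connected Calabi--Yau threefold $X$
and an ample divisor $H$ on $X$ with $c_2(X)\cdot H<0$.
\end{theoremi}

So the Hilbert polynomial of $(X,H)$ is already impossible in characteristic
zero. We know of no earlier example of this kind. The threefold is completely
explicit and can be defined over $\FF_2$. The negativity comes from a type of
fibration that has no complex counterpart:

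\begin{theoremi}
\label{intro fibration}
The threefold $X$ has Betti numbers $b_2=15$ and $b_3=0$, and admits a fibration
$X\ra\PP^1$ with $c_2(X)\cdot F=-12$. The general fiber $F$ is an integral
nonnormal surface with trivial dualizing sheaf and $\chi(\O_F)=-1$. There are
also ample divisors $H$ on $X$ with $c_2(X)\cdot H=0$.
\end{theoremi}

Hence the characterization of torus quotients by equality in (\ref{miyaoka})
breaks down as well.

Our point of departure is Schr\"oer's Kummer construction in characteristic two
\cite{Schroeer2007}. He divides the selfproduct $C\times C$ of the cuspidal
rational curve by an action of $\alpha_2$, and generically obtains a K3 surface
with five rational double points of type $D_4$. Four of them come from fixed
points, and the fifth from the worst singularity of $C\times C$. Numerically,
$C\times C$ behaves like an abelian surface. It turns out that K3 surfaces with
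five $D_4$-singularities have other $\alpha_2$-coverings, for which all five
singularities come from fixed points. These coverings still have trivial
dualizing sheaf, but their Euler characteristic drops to $-1$. Twisting such a
surface with a supersingular elliptic curve $E$ gives a smooth threefold $Z$.
We obtain $X$ from $Z$ by dividing by an automorphism of order three and
resolving.

For the proofs it is easier to bypass the nonnormal surface. We define $Z$
directly, as the quotient of $Q\times E$ by the rational vector field
$$
D=z^2\partial_x+a(x)^2\partial_z+b(x)^2\partial.
$$
Here $Q$ is the Hirzebruch surface of degree four, $a$ and $b$ are polynomials,
and $\partial$ is an invariant vector field on $E$. The last summand removes the
zeros of the first two. This device also works in odd characteristics, at the
price of raising the dimension:

\begin{theoremi}
\label{intro all}
In every characteristic $p>0$, there is a smooth projective variety $Z$ of some
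dimension $n$ with $\omega_Z\simeq\O_Z$ such that $c_2(Z)\cdot H^{n-2}<0$ for
all ample divisors $H$. For odd $p$, one may take $n=2p^2-4p+1$. For $p=2$, there
is such a variety with $n=3$ and $h^1(\O_Z)\geq 4$.
\end{theoremi}

In characteristic zero, $h^1(\O_Z)$ is at most the dimension for varieties of
Kodaira dimension zero \cite{Kawamata}. We do not know whether (\ref{miyaoka})
can fail for threefolds in odd characteristic.

Several of the ingredients are borrowed. Quotients by vector fields were
studied by Rudakov and Shafarevich \cite{RS} and Ekedahl \cite{Ekedahl}, and
applied to Calabi--Yau threefolds by Hirokado \cite{Hirokado}, whose vector
field enters our examples in odd characteristic. Removing the singularities of
a fiber by an infinitesimal twist is how Bombieri and Mumford \cite{BM}
construct quasihyperelliptic surfaces. Maddock \cite{Maddock} used foliations in
a similar way to find irregular del Pezzo surfaces over imperfect fields.
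Quotients of order three involving an elliptic curve appear in the work of Cynk
and Hulek \cite{CH}. For more on inseparable coverings of singular K3 surfaces,
see Kond\=o and Schr\"oer \cite{KS}, Matsumoto \cite{Matsumoto}, and Katsura,
Kond\=o and Sch\"utt \cite{KKS}.

Here is the plan. Section \ref{generalities} collects formulas for the canonical
class and the second Chern class of a quotient by a foliation. The threefold $Z$
is constructed in Section \ref{field}. Its fibers and its cohomology are the
subject of Section \ref{fibers}. We pass to the quotient of order three in
Section \ref{calabi-yau}, and compute its second Chern class in Section
\ref{chern}. Section \ref{odd} treats odd characteristics.

\section{Generalities on foliations of rank one}
\label{generalities}

Throughout, the ground field $k$ is algebraically closed of characteristic
$p>0$. Let $Y$ be a smooth projective variety of dimension $n$. A \emph{smooth
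foliation of rank one} is an invertible subsheaf $\shF\subset\Theta_Y$ that is
locally a direct summand and is closed under $p$-th powers of derivations. The
quotient $Z=Y/\shF$ has the same underlying space as $Y$, and $\O_Z\subset\O_Y$
consists of the functions killed by $\shF$.

We use the following standard facts, for which see \cite{Ekedahl} and
\cite{RS}. The scheme $Z$ is smooth, and the quotient map $\pi:Y\ra Z$ is finite,
flat and purely inseparable of degree $p$. At each closed point of $Y$ there are
regular parameters $s,t_2,\ldots,t_n$ such that $\shF$ is generated by
$\partial_s=\partial/\partial s$, and $s^p,t_2,\ldots,t_n$ are regular parameters
on $Z$. We call such parameters \emph{adapted}. Being finite over the Frobenius
twist of $Y$, the variety $Z$ is projective.

\begin{lemma}
\label{four term}
There is an exact sequence of locally free sheaves
$$
0\lra\shF^{\otimes -p}\lra\pi^*\Omega^1_Z\lra\Omega^1_Y\lra\shF^{\otimes-1}\lra 0,
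$$
which is compatible with all automorphisms of $Y$ preserving $\shF$.
\end{lemma}

\begin{proof}
The three terms on the right form the usual sequence of differentials, since
$\Omega^1_{Y/Z}=\shF^{\otimes-1}$. The map $\O_Y\ra\pi^*\Omega_Z^1$ given by
$f\mapsto d(f^p)$ is additive, vanishes on $\O_Z$, and sends $fg$ to
$f^pd(g^p)+g^pd(f^p)$. It therefore induces a linear map on the Frobenius
pullback of $\Omega^1_{Y/Z}$, which is $\shF^{\otimes-p}$. In adapted parameters,
this map sends $(ds)^{\otimes p}$ to $d(s^p)$. Exactness is now clear, and the
construction involves no choices.
\end{proof}

\begin{proposition}
\label{chern formula}
We have $\pi^*\omega_Z\simeq\omega_Y\otimes\shF^{\otimes(1-p)}$. If this sheaf is
trivial, then
$$
\pi^*c_2(Z)=c_2(Y)-p(p-1)\,c_1(\shF)^2.
$$
\end{proposition}

\begin{proof}
For the first assertion, take determinants in Lemma \ref{four term}. Setting
$\lambda=c_1(\shF)$, the same lemma gives for total Chern classes
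$$
\pi^*c(\Theta_Z)=c(\Theta_Y)\,\frac{1+p\lambda}{1+\lambda}
=c(\Theta_Y)\bigl(1+(p-1)\lambda-(p-1)\lambda^2+\ldots\bigr).
$$
Now insert $c_1(Y)=-(p-1)\lambda$.
\end{proof}

A nontrivial invertible sheaf on $Z$ may become trivial on $Y$, so we need a
criterion for $\omega_Z$ itself to be trivial. For a nonzero rational section
$D$ of $\shF$, we write $\dv(D)$ for its divisor and $\iota_D$ for contraction
with $D$.

\begin{proposition}
\label{volume form}
Let $D$ and $\eta$ be nonzero rational sections of $\shF$ and $\omega_Y$ with
$$
d(\iota_D\eta)=0\quadand \dv(\eta)=(p-1)\dv(D).
$$
Then there is a nowhere vanishing $n$-form $\eta_Z$ on $Z$. If an automorphism of
$Y$ multiplies $\eta$ and $D$ by scalars $\mu$ and $\nu$, then it multiplies
$\eta_Z$ by $\mu\nu^{1-p}$.
\end{proposition}

\begin{proof}
The form $\iota_D\eta$ is a rational section of the determinant of the kernel of
$\Omega^1_Y\ra\shF^{\otimes-1}$. By Lemma \ref{four term}, we may view
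$\eta_Z=D^{\otimes-p}\otimes\iota_D\eta$ as a rational section of
$\pi^*\omega_Z$. It transforms under automorphisms as asserted. In adapted
parameters, write $D=h\partial_s$ and $\eta=\varphi\,ds\wedge dt$, where
$dt=dt_2\wedge\ldots\wedge dt_n$. Then $\iota_D\eta=h\varphi\,dt$, and
$$
\eta_Z=h^{-p}(h\varphi)\,d(s^p)\wedge dt.
$$
The first assumption means $\partial_s(h\varphi)=0$, so the coefficient is a
rational function on $Z$. The second assumption means that it is a unit.
\end{proof}

\section{A vector field in characteristic two}
\label{field}

From now on, until the end of Section \ref{chern}, we assume $p=2$. Let $E$ be
the supersingular elliptic curve
$$
E:\quad v^2+v=u^3.
$$
The differential $du$ is regular and nowhere vanishing on $E$. The dual vector
field $\partial$ has $\partial(u)=1$ and $\partial(v)=u^2$, whence
$\partial^2=0$. Let $Q$ be the Hirzebruch surface of degree four. It is covered
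by four affine planes, with coordinates $(x,z)$, $(x,w)$, $(x_1,z_1)$ and
$(x_1,w_1)$, where
$$
x_1=1/x,\qquad z_1=z/x^4,\qquad w=1/z,\qquad w_1=1/z_1.
$$
We write $\Sigma_0,\Sigma_\infty\subset Q$ for the two disjoint sections of the
ruling given by $z=0$ and $w=0$, and $\Phi\subset Q$ for the fiber $x_1=0$. Set
$$
Y=Q\times E\quadand A=(2\Sigma_\infty+6\Phi)\times E.
$$

The construction depends on two binary forms, of degree five and three, without
common zero on $\PP^1$. In other words, we choose polynomials $a(x)$ and $b(x)$
of degree at most five and three such that $a,b$ have no common zero, and
neither have $a_1=x_1^5a(1/x_1)$ and $b_1=x_1^3b(1/x_1)$. This implies that both
$a$ and $b$ are nonzero. The simplest choice is $a=x^5$ and $b=1$. Consider the
rational vector field and the rational $3$-form
$$
D=z^2\partial_x+a^2\partial_z+b^2\partial\quadand \eta=dx\wedge dz\wedge du.
$$

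\begin{proposition}
\label{foliation}
We have $D^2=0$, and $D$ is a rational section of a smooth foliation
$\shF\subset\Theta_Y$ of rank one. Moreover, $\dv(D)=\dv(\eta)=-A$ and
$d(\iota_D\eta)=0$.
\end{proposition}

\begin{proof}
The derivations $\partial_x,\partial_z,\partial$ commute and have square zero, and
the coefficients of $D$ are squares. Thus $D^2=0$. The form
$$
\iota_D\eta=z^2\,dz\wedge du+a^2\,dx\wedge du+b^2\,dx\wedge dz
$$
is closed, again because its coefficients are squares.

In characteristic two, the coordinate changes give
$\partial_x=x_1^2\partial_{x_1}$ and $\partial_z=x_1^4\partial_{z_1}=w^2\partial_w$.
Over the other three affine planes we therefore have
\begin{equation}
\label{charts}
\begin{aligned}
w^2D&=\partial_x+w^4a^2\partial_w+w^2b^2\partial,\\
x_1^6D&=z_1^2\partial_{x_1}+a_1^2\partial_{z_1}+b_1^2\partial,\\
x_1^6w_1^2D&=\partial_{x_1}+w_1^4a_1^2\partial_{w_1}+w_1^2b_1^2\partial.
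\end{aligned}
\end{equation}
Each of these vector fields, as well as $D$ itself, is regular on its chart, and
has no zeros there by our choice of $a$ and $b$. They generate a line subbundle
$\shF\subset\Theta_Y$, and $\dv(D)=-A$. Each local generator is $D$ times a
square, so it has square zero. For such a generator $D_0$ and a regular function
$f$ we get $(fD_0)^2=fD_0(f)D_0$, hence $\shF$ is closed under squares.
Finally,
$$
dx\wedge dz=w^{-2}\,dx\wedge dw=x_1^{-6}\,dx_1\wedge dz_1
=x_1^{-6}w_1^{-2}\,dx_1\wedge dw_1,
$$
which shows $\dv(\eta)=-A$.
\end{proof}

Let $Z=Y/\shF$ be the quotient, and $\pi:Y\ra Z$ the quotient map. Given a
divisor $H$ on $Z$, we write $\deg_E(H)$ for the degree of $\pi^*H$ on the
elliptic curves $\{\text{point}\}\times E$.

\begin{theorem}
\label{threefold z}
The scheme $Z$ is a smooth projective threefold with $\omega_Z\simeq\O_Z$. For
each divisor $H$ on $Z$ we have
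$$
c_2(Z)\cdot H=-6\deg_E(H).
$$
In particular, $c_2(Z)\cdot H<0$ if $H$ is ample.
\end{theorem}

\begin{proof}
The canonical sheaf is trivial by Propositions \ref{volume form} and
\ref{foliation}. Both $\shF\simeq\omega_Y$ and $c_2(Y)$ are pulled back from $Q$,
and a Hirzebruch surface has $c_2=4$ and $K^2=8$. By Proposition
\ref{chern formula}, the class $\pi^*c_2(Z)$ is the pullback of a zero-cycle on
$Q$ of degree
$$
4-2\cdot 8=-12.
$$
Since $\pi$ has degree two, we get $2c_2(Z)\cdot H=-12\deg_E(H)$.
\end{proof}

\section{Nonnormal fibers and cohomology}
\label{fibers}

Let $E\ra E'$ be the relative Frobenius map, so that $k(E')=k(u^2,v^2)$. Squares
are killed by $D$, hence the composite map $Y\ra E\ra E'$ induces a morphism
$Z\ra E'$.

\begin{proposition}
\label{fiber}
Each closed fiber $S$ of $Z\ra E'$ is an integral nonnormal Gorenstein surface
with $\omega_S\simeq\O_S$ and $\chi(\O_S)=-1$. Its normalization is $Q$.
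\end{proposition}

\begin{proof}
We have $\pi^*S=2(Q\times\{e\})$ for some point $e\in E$. Since $b\neq0$, the
foliation is not tangent to $Q\times\{e\}$ at a general point. So the purely
inseparable map $Q\times\{e\}\ra S_\red$ is generically unramified, hence
birational. The projection formula gives $2[S]=\pi_*\pi^*[S]=2[S_\red]$. Thus the
Cartier divisor $S$ is integral, with normalization $Q$. Its dualizing sheaf is
trivial by adjunction. We have $S^3=0$ and $\deg_E(S)=2$. Riemann--Roch and
Theorem \ref{threefold z} yield
$$
\chi(\O_S)=\chi(\O_Z)-\chi(\O_Z(-S))=\tfrac1{12}\,c_2(Z)\cdot S=-1.
$$
As $\chi(\O_Q)=1$, the surface $S$ is not normal.
\end{proof}

\begin{remark}
This is where the Kummer construction appears, although we shall not need it.
The vector field $\partial$ commutes with $D$ and kills $k(E')$, so it defines an
action of $\alpha_2$ on $S$. On the function field $k(x,z)$, this action is given
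by $b^{-2}(z^2\partial_x+a^2\partial_z)$. The field of invariants is generated by
$t=x^2$, $r=z^2$ and $y=z^3+xa^2$. Writing $a(x)^2=c(t)$, we get the relation
$$
y^2=r^3+t\,c(t)^2.
$$
If $a$ has five distinct roots, this is the Weierstrass equation of a
quasielliptic K3 surface with five rational double points of type $D_4$. The same
configuration occurs on the general quotient $(C\times C)/\alpha_2$ in
\cite{Schroeer2007}. In our case, the five singularities correspond to the five
fixed points $z=a=0$.
\end{remark}

We turn to the cohomology of $\O_Z$. Regard $\O_Y(A)$ as a sheaf of rational
functions, and let $\shN\subset\pi_*\O_Y(A)$ be the $\O_Z$-submodule of those
killed by $D$.

\begin{lemma}
\label{short sequence}
The sequence
$$
0\lra\O_Z\lra\pi_*\O_Y\stackrel{D}{\lra}\shN\lra0
$$
is exact, and the functions $1,x^2,x^4,x^6$ form a basis of $H^0(Z,\shN)$.
\end{lemma}

\begin{proof}
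The derivation $D$ maps $\pi_*\O_Y$ into $\shN$, because $\dv(D)=-A$ and $D^2=0$.
Its kernel is $\O_Z$ by definition. To see that it is surjective, write locally
$D=hD_0$ as in (\ref{charts}). Here $h$ is a square that generates $\O_Y(A)$, and
$D_0$ is a nowhere vanishing vector field with $D_0^2=0$. Choose a local function
$s_0$ for which $D_0(s_0)$ is a unit. Then $s=s_0/D_0(s_0)$ satisfies $D_0(s)=1$.
Any local section of $\shN$ has the form $h\psi$ with $\psi$ regular and
$D(\psi)=0$, and we have $h\psi=D(s\psi)$.

The global sections of $\O_Y(A)$ are the polynomials $\sum f_i(x)z^i$ with
$i\leq2$ and $\deg(f_i)+4i\leq 6$. They have the form $f_0+zf_1$ with
$\deg(f_0)\leq6$ and $\deg(f_1)\leq2$. We compute
$$
D(f_0+zf_1)=a^2f_1+z^2f_0'+z^3f_1'.
$$
This vanishes if and only if $f_1=0$ and $f_0'=0$.
\end{proof}

Since $H^0(Y,\O_Y)=k$ and $H^1(Y,\O_Y)=H^1(E,\O_E)$, the long exact sequence
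takes the following form:

\begin{proposition}
\label{cohomology z}
There is an exact sequence
$$
0\lra H^0(Z,\shN)\lra H^1(Z,\O_Z)\lra H^1(E,\O_E).
$$
In particular, $h^1(\O_Z)\geq 4$.
\end{proposition}

Together with Theorem \ref{threefold z}, this proves Theorem \ref{intro all} for
$p=2$.

\section{The quotient of order three}
\label{calabi-yau}

The purpose of this section is to get rid of $H^1(Z,\O_Z)$ and of the
fundamental group. Fix a primitive third root of unity $\zeta\in k$, and let
$\sigma$ be the automorphism of $Y$ given by
$$
\sigma^*x=x,\qquad \sigma^*z=\zeta z,\qquad \sigma^*u=\zeta u,\qquad \sigma^*v=v.
$$
We say that a function, tensor or cohomology class has \emph{weight}
$i\in\ZZ/3\ZZ$ if $\sigma^*$ multiplies it by $\zeta^i$. The vector fields
$z^2\partial_x$, $\partial_z$ and $\partial$ all have weight $2$, hence so does
$D$. Consequently $\sigma$ preserves $\shF$ and induces an automorphism of $Z$ of
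order three, which we also call $\sigma$.

\begin{proposition}
\label{weights}
The automorphism $\sigma$ acts trivially on $H^0(Z,\omega_Z)$, and has no nonzero
invariants in $H^1(Z,\O_Z)$.
\end{proposition}

\begin{proof}
Both $\eta$ and $D$ have weight $2$. By Proposition \ref{volume form}, the form
$\eta_Z$ has weight $0$.

For the second assertion we use Proposition \ref{cohomology z}. The space
$H^1(E,\O_E)$ is dual to the line spanned by $du$, so it has weight $2$. The
functions $1,x^2,x^4,x^6$ have weight $0$. The map $D$ in Lemma
\ref{short sequence} raises weights by $2$, so the connecting map lowers them by
$2$. Thus the image of $H^0(Z,\shN)$ in $H^1(Z,\O_Z)$ has weight $1$. It follows
that weight $0$ does not occur in $H^1(Z,\O_Z)$.
\end{proof}

The automorphism of $E$ has three fixed points, namely $(0,0)$, $(0,1)$ and the
point at infinity. So the fixed locus of $\sigma$ on $Y$ consists of the six
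disjoint curves
\begin{equation}
\label{six curves}
\Sigma_0\times\{e\}\quadand\Sigma_\infty\times\{e\},
\end{equation}
where $e$ runs through these three points. Let $\Gamma\subset Z$ be the fixed
scheme of $\sigma$ on $Z$.

\begin{proposition}
\label{fixed scheme}
The scheme $\Gamma$ is a disjoint union of six smooth rational curves. At each of
its points, the cotangent space of $Z$ has weights $0,1,2$.
\end{proposition}

\begin{proof}
The order of $\sigma$ is prime to the characteristic, so $\Gamma$ is smooth.
Since $\pi$ is bijective, its components are the images of the curves
(\ref{six curves}). By Lemma \ref{four term}, the weights of $\Omega_Z^1$ at a
fixed point arise from those of $\Omega^1_Y$ by replacing the weight of
$\shF^{\otimes-1}$ with its double.

Along $\Sigma_0\times\{e\}$, the sheaf $\Omega^1_Y$ has weights $0,1,1$. The
foliation is locally generated by $D$ or $x_1^6D$, which have weight $2$. So
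$\shF^{\otimes-1}$ has weight $1$, and the weights on $Z$ are $0,1,2$.

Along $\Sigma_\infty\times\{e\}$, the sheaf $\Omega^1_Y$ has weights $0,2,1$. Here
the local generators $w^2D$ and $x_1^6w_1^2D$ have weight $0$, so the weights do
not change.
\end{proof}

Let $q:Z\ra\bar Z=Z/\sigma$ be the quotient map, which is \'etale outside
$\Gamma$. At a point of $\Gamma$ we may linearize the action, and write the
complete local ring as $k[[t_0,t_1,t_2]]$ with $t_i$ of weight $i$. The ring of
invariants is
\begin{equation}
\label{local model}
k[[t_0,U,V,W]]/(UV-W^3),\qquad U=t_1^3,\quad V=t_2^3,\quad W=t_1t_2.
\end{equation}
So $\Gamma$ maps isomorphically onto the reduced singular locus
$\bar\Gamma\subset\bar Z$, and along it $\bar Z$ is formally the product of a
smooth curve and a rational double point of type $A_2$. We now define
$$
\rho:X\lra\bar Z
$$
to be the blowing up of $\bar\Gamma$. A single blowing up of an $A_2$-singularity
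gives its minimal resolution. It follows that $X$ is a smooth projective
threefold, that $\rho$ is crepant, and that $\rho_*\O_X=\O_{\bar Z}$ and
$R^i\rho_*\O_X=0$ for $i>0$. The fibers over $\bar\Gamma$ consist of two
projective lines meeting in a point.

\begin{theorem}
\label{threefold x}
The threefold $X$ is a simply connected Calabi--Yau threefold, with Betti numbers
$b_2=15$ and $b_3=0$.
\end{theorem}

\begin{proof}
By Proposition \ref{weights}, the form $\eta_Z$ descends to a nowhere vanishing
form on $\bar Z\smallsetminus\bar\Gamma$. Hence $\omega_{\bar Z}$ is trivial, and
so is $\omega_X=\rho^*\omega_{\bar Z}$. The same proposition gives
$$
H^1(X,\O_X)=H^1(\bar Z,\O_{\bar Z})=H^1(Z,\O_Z)^\sigma=0,
$$
and $H^2(X,\O_X)=0$ follows by Serre duality.

The field $k(Y)$ is obtained from $L=k(x,v,z/u)$ by adjoining the cube root $u$
of $v^2+v$. So $L$ is the field of $\sigma$-invariants in $k(Y)$. It is purely
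transcendental over $k$, and purely inseparable over $k(X)$. This gives a purely
inseparable dominant morphism $P\ra X$ from an open subset $P\subset\PP^3$ whose
complement has codimension at least two. Let $X'\ra X$ be a connected finite
\'etale covering. Then $L\otimes_{k(X)}k(X')$ is a field, so the induced covering
of $P$ is connected. But $P$ is simply connected, by purity of the branch locus.
Hence $X'=X$.

It remains to compute the $l$-adic cohomology, for $l\neq2$. Since $\pi$ is a
universal homeomorphism, we have
$$
H^*(\bar Z,\QQ_l)=H^*(Q\times E,\QQ_l)^\sigma=H^*(Q,\QQ_l)\otimes H^*(\PP^1,\QQ_l).
$$
So the Betti numbers of $\bar Z$ are $1,0,3,0,3,0,1$. The only nonzero higher
direct image of $\QQ_l$ under $\rho$ is $R^2\rho_*\QQ_l$. It is a local system of
rank two on the six projective lines $\bar\Gamma$, hence constant on each. The
Leray spectral sequence is concentrated in even degrees, and gives $b_2=3+12$ and
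$b_3=0$.
\end{proof}

\begin{remark}
For $a=x^5$ and $b=1$, the whole construction can be carried out over $\FF_2$.
One only has to regard the action of $\sigma$ as an action of the group scheme
$\mu_3$.
\end{remark}

\section{The second Chern class}
\label{chern}

The resolution of singularities makes a positive contribution to the second Chern
class. The next result shows that this contribution is concentrated on the fixed
curves.

\begin{proposition}
\label{comparison}
For each Cartier divisor $H$ on $\bar Z$, we have
$$
3\,c_2(X)\cdot\rho^*H=c_2(Z)\cdot q^*H+8\,\Gamma\cdot q^*H.
$$
\end{proposition}

\begin{proof}
Both sides are linear in $H$, so we may assume that $H$ is very ample. By
Bertini, a general member $\bar T\in|H|$ is smooth outside $\bar\Gamma$, and meets
$\bar\Gamma$ transversally in $m=\Gamma\cdot q^*H$ points. At such a point, a
local equation for $\bar T$ may serve as the parameter $t_0$ in
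(\ref{local model}). Hence $T=q^{-1}(\bar T)$ is a smooth surface on which
$\sigma$ has $m$ nondegenerate fixed points. The quotient $\bar T=T/\sigma$ has
$m$ singularities of type $A_2$, and $\tilde T=\rho^{-1}(\bar T)$ is its minimal
resolution.

Write $e$ for the $l$-adic Euler characteristic. By the Lefschetz trace formula,
both $\sigma$ and $\sigma^2$ have trace $m$ on the alternating sum of the
cohomology groups of $T$. So $3e(\bar T)=e(T)+2m$. Moreover
$e(\tilde T)=e(\bar T)+2m$, and therefore
$$
3e(\tilde T)=e(T)+8m.
$$
Since $X$ and $Z$ have trivial canonical class, the normal bundle sequences give
$$
e(\tilde T)=c_2(X)\cdot\rho^*H+H^3\quadand e(T)=c_2(Z)\cdot q^*H+3H^3.
$$
Substituting these yields the assertion.
\end{proof}

The rational functions $v^2$ and $x^2$ define morphisms $Y\ra\PP^1$. They are
killed by $D$ and invariant under $\sigma$, so they descend to morphisms
$\bar Z\ra\PP^1$. Let $\bar F$ and $\bar G$ be general fibers of these two
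morphisms, and $F=\rho^*\bar F$ and $G=\rho^*\bar G$ the resulting nef divisors
on $X$.

\begin{proposition}
\label{two fibrations}
We have $c_2(X)\cdot F=-12$ and $c_2(X)\cdot G=24$. The surface $F$ is integral
and nonnormal, with trivial dualizing sheaf and $\chi(\O_F)=-1$.
\end{proposition}

\begin{proof}
The function $v^2$ has degree six on $E$, so $c_2(Z)\cdot q^*\bar F=-36$ by
Theorem \ref{threefold z}. It is constant on each of the curves
(\ref{six curves}), so $\Gamma\cdot q^*\bar F=0$. Now Proposition
\ref{comparison} gives $c_2(X)\cdot F=-12$. The morphism $v^2:E'\ra\PP^1$ is the
quotient by $\sigma$, and is \'etale over a general point. Hence $F$ is isomorphic
to a fiber of $Z\ra E'$, and Proposition \ref{fiber} applies.

The function $x^2$ has degree zero on $E$, so $c_2(Z)\cdot q^*\bar G=0$. It has
degree two on each of the curves (\ref{six curves}). The foliation is nowhere
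tangent to $\Sigma_0\times\{e\}$, so this curve maps birationally onto its image
in $Z$. By (\ref{charts}), the foliation is everywhere tangent to
$\Sigma_\infty\times\{e\}$. So this curve maps inseparably onto its image, on which
$x^2$ must then have degree one. Summing up, $\Gamma\cdot q^*\bar G=3(2+1)=9$, and
Proposition \ref{comparison} gives $c_2(X)\cdot G=24$.
\end{proof}

\begin{theorem}
\label{signs}
There are ample divisors $H_-$, $H_0$, $H_+$ on the Calabi--Yau threefold $X$ with
$$
c_2(X)\cdot H_-<0,\qquad c_2(X)\cdot H_0=0,\qquad c_2(X)\cdot H_+>0.
$$
\end{theorem}

\begin{proof}
Let $H$ be any ample divisor. The divisors $H_-=H+mF$ and $H_+=H+mG$ are ample
for all $m\geq0$. By Proposition \ref{two fibrations}, they have the required
signs for $m$ large. A suitable combination of the two with positive integer
coefficients gives $H_0$.
\end{proof}

Theorems \ref{intro main} and \ref{intro fibration} now follow from Theorem
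\ref{threefold x}, Proposition \ref{two fibrations} and Theorem \ref{signs}.

\section{Odd characteristics}
\label{odd}

In this last section we assume $p\geq3$ and complete the proof of Theorem
\ref{intro all}. Let $E$ now be an ordinary elliptic curve. It carries a nonzero
invariant vector field $\partial$ with $\partial^p=\partial$. Set
$$
m=p(p-2)\quadand Y=\PP^m\times E^{m+1},
$$
so that $m+1=(p-1)^2$, and $Y$ has dimension $n=2p^2-4p+1$. Let $x_1,\ldots,x_m$
be affine coordinates on $\PP^m$, and $\partial_0,\ldots,\partial_m$ the copies of
$\partial$ on the elliptic factors. Consider the rational vector field
$$
D=\partial_0+\sum_{i=1}^m D_i,\qquad
D_i=(x_i^p-x_i)\partial_{x_i}+x_i^{p-1}\partial_i.
$$
For $p=3$, its component along $\PP^3$ is the vector field used in
\cite{Hirokado}. Let $B\subset Y$ be the preimage of the hyperplane at infinity.

\begin{lemma}
\label{odd foliation}
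We have $D^p=D$, and $D$ is a rational section of a smooth foliation
$\shF\subset\Theta_Y$ of rank one, with $\dv(D)=-(p-1)B$.
\end{lemma}

\begin{proof}
The summands $\partial_0,D_1,\ldots,D_m$ commute, so for the first assertion it
suffices to check $D_i^p=D_i$. Drop the index, and write $\delta=(x^p-x)\partial_x$
and $g=x^{p-1}$. From $\delta^2(x)=-\delta(x)$ we get $\delta^p=\delta$. The
iterated brackets of $\delta$ with $g\partial$ are the vector fields
$\delta^j(g)\partial$, which commute with each other. So Jacobson's formula for
the $p$-th power of a sum reduces to
$$
(\delta+g\partial)^p=\delta+\bigl(g^p+\delta^{p-1}(g)\bigr)\partial.
$$
Now $g-1=\delta(x)/x$, so the differential operator $\delta+(g-1)$ equals
$x^{-1}\circ\delta\circ x$, and coincides with its $p$-th power. Applying
Jacobson's formula to this operator, we find $g^p+\delta^{p-1}(g)=g$. Hence
$D_i^p=D_i$.

On the affine chart of $\PP^m$, the vector field $D$ is regular, and has no zeros
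because of the summand $\partial_0$. On the chart with coordinates $y_0=1/x_j$ and
$y_i=x_i/x_j$ for $i\neq 0,j$, one computes
$$
y_0^{p-1}D=\partial_j+\sum_{i\neq j}\bigl((y_i^p-y_i)\partial_{y_i}+y_i^{p-1}\partial_i\bigr),
$$
where the sum includes $i=0$. This is again regular without zeros. So $D$
generates a line subbundle $\shF$, with $\dv(D)=-(p-1)B$. The subbundle is closed
under $p$-th powers, because this holds at the generic point.
\end{proof}

\begin{theorem}
The quotient $Z=Y/\shF$ is a smooth projective variety with $\omega_Z\simeq\O_Z$,
and $c_2(Z)\cdot H^{n-2}<0$ for every ample divisor $H$ on $Z$.
\end{theorem}

\begin{proof}
Let $\eta$ be the product of $dx_1\wedge\ldots\wedge dx_m$ with a nonzero invariant
form of top degree on $E^{m+1}$. Then
$$
\dv(\eta)=-(m+1)B=(p-1)\dv(D)\quadand d(\iota_D\eta)=-m\eta=0,
$$
the latter because $p$ divides $m$. By Proposition \ref{volume form}, the sheaf
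$\omega_Z$ is trivial. Proposition \ref{chern formula} gives
$$
\pi^*c_2(Z)=\Bigl(\binom{m+1}{2}-p(p-1)^3\Bigr)B^2=-\frac{p^2(p-1)^2}{2}\,B^2.
$$
Since $m\geq 3$, the class $B^2$ is represented by a nonempty subvariety, on which
the ample divisor $\pi^*H$ has positive degree.
\end{proof}

\end{document}
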